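\documentclass[12pt,letterpaper]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.5in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Steady Yamabe solitons beyond the gradient case]
{Complete steady Yamabe solitons beyond the gradient case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C25, 53C18}
\keywords{steady Yamabe solitons; non-gradient solitons; rotational symmetry;
Perelman's conjecture; Yamabe flow}

\begin{abstract}
Maeta recently proved that a complete steady gradient Yamabe soliton of
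dimension $n\geq3$ is scalar-flat or rotationally symmetric. We prove this
dichotomy for solitons whose vector field $X$ is not assumed to be a gradient.
It is enough that $dX^\flat$ vanish to infinite order at a single point, or
that the Ricci curvature be nonnegative outside a compact set. In every
dimension $n\geq4$ some such hypothesis is necessary: we construct complete
steady solitons with bounded curvature and positive scalar curvature that are
neither gradient nor rotationally symmetric.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Singularities of geometric flows are often modeled on self-similar solutions.
For Hamilton's Yamabe flow $\partial_tg=-Rg$, where $R$ is the scalar curvature,
these solutions are the Yamabe solitons. A \emph{steady Yamabe soliton}
$(M^n,g,X)$ is a connected Riemannian manifold with a vector field $X$ such that
\begin{equation}\label{soliton}
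L_Xg=2Rg.
\end{equation}
It is \emph{gradient} if $X=\nabla F$ for a function $F$. We call it
\emph{complete} if $g$ is complete; the flow of $X$ is not assumed to be
complete. Throughout, $n\geq3$. Compact Yamabe solitons have constant scalar
curvature \cite{dCD08}. Noncompact steady ones occur as blow-up limits at
Type II singularities, as Choi, Daskalopoulos, and King showed \cite{CDK21}.

For the Ricci flow, Perelman \cite{Per02} conjectured and Brendle \cite{Bre13}
proved that a complete nonflat noncollapsed steady gradient soliton of dimension
three is rotationally symmetric. The corresponding question for the Yamabe flow
was taken up by Daskalopoulos and Sesum \cite{DS13}. They proved rotational
symmetry for complete locally conformally flat gradient solitons of positive
sectional curvature, and they described the radial solitons on $\R^n$.
Cao, Sun, and Zhang \cite{CSZ12} weakened the curvature hypothesis.
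Catino, Mantegazza, and Mazzieri \cite{CMM12} classified the gradient solitons
with $\Ric\geq0$. Finally, Maeta \cite[Theorem 1.1]{Mae26} showed, with no
curvature hypothesis, that a complete steady gradient Yamabe soliton is
scalar-flat or rotationally symmetric.

These theorems depend on the gradient assumption, which makes the metric a
warped product and reduces \eqref{soliton} to an ODE. For general $X$, equation
\eqref{soliton} is a nonlinear elliptic PDE in an unknown conformal class, and
much less is known. Ma and Miquel \cite{MM12} proved that $R$ is constant under
$\Ric\leq0$ and an integral condition. Poddar and Sharma \cite{PS26} obtained
rigidity results when $XR=0$.

Our main result extends Maeta's theorem to general $X$ in two independent ways.
Let $X^\flat=g(X,\cdot)$.

\begin{theorem}\label{main}
Let $(M^n,g,X)$ $(n\geq3)$ be a complete steady Yamabe soliton, not necessarily
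gradient. Assume one of the following:
\begin{enumerate}
\item[(A)] $dX^\flat$ vanishes to infinite order at one point of $M$;
\item[(B)] $\Ric\geq0$ outside a compact set.
\end{enumerate}
Then either $R\equiv0$, or $M$ is diffeomorphic to $\R^n$ and $g$ is
rotationally symmetric:
\[
g=dr^2+a(r)^2g_{\Sp^{n-1}},\qquad r\in[0,+\infty).
\]
In the second case, $X$ is the sum of a radial gradient field and a Killing
field.
\end{theorem}

A gradient soliton satisfies $dX^\flat\equiv0$. Hence case (A) contains
\cite[Theorem 1.1]{Mae26}, and it replaces a hypothesis on all of $M$ by one at
a single point. Case (B) makes no assumption on $X$. It removes the gradient
assumption from the steady case of the rotational symmetry theorems in
\cite{DS13} and \cite{CMM12}, and gives the following analogue of Perelman's
conjecture.

\begin{corollary}
A complete steady Yamabe soliton with nonnegative Ricci curvature is Ricci-flat
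or rotationally symmetric.
\end{corollary}

It is natural to ask whether the dichotomy holds with neither (A) nor (B).
In dimensions $n\geq4$ it does not.

\begin{theorem}\label{main2}
Let $n\geq4$ and $2\leq k\leq n-2$. On $\R^k\times\Sp^{n-k}$ there is a
one-parameter family of pairwise non-homothetic complete steady Yamabe solitons
with bounded curvature and $R>0$. None of these metrics is rotationally
symmetric, and none satisfies \eqref{soliton} with a gradient field. If $n=2k$,
they are locally conformally flat.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $n=6$ and $k=3$ the examples are
\[
g=20\,(1+\tau\tanh\tau t)\bigl(dt^2+e^{-2t}(dy_1^2+dy_2^2)+g_{\Sp^3}\bigr),
\qquad 0<\tau<1,
\]
with $X=\partial_t+y_1\partial_{y_1}+y_2\partial_{y_2}$.
\item By Theorem \ref{main2} and scaling, for $n\geq4$ one cannot weaken
{\rm(B)} to the two conditions $R>0$ and $\Ric\geq-\varepsilon$, however small
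$\varepsilon>0$ is.
\item We do not know whether the dichotomy holds without {\rm(A)} and {\rm(B)}
when $n=3$. Shrinking and expanding solitons are not treated here.
\end{enumerate}
\end{remark}

Section \ref{prelim} collects the basic identities and two lemmas.
Theorem \ref{main} is proved under (A) in Section \ref{secA} and under (B) in
Section \ref{secB}. The examples are constructed in Section \ref{secE}.

\section{Preliminaries and lemmas}\label{prelim}

Let $(M^n,g,X)$ be a steady Yamabe soliton and put $\omega=dX^\flat$.
By \eqref{soliton},
\begin{equation}\label{nablaX}
\nabla_YX=RY+\tfrac12(\iota_Y\omega)^\sharp,\qquad X|X|^2=2R|X|^2.
\end{equation}
Any field with $L_Xg=2\sigma g$ satisfies $XR=-2(n-1)\Delta\sigma-2\sigma R$.
Taking $\sigma=R$ gives
\begin{equation}\label{eqR}
(n-1)\Delta R+\tfrac12XR+R^2=0.
\end{equation}
If $M$ is compact, integration and $\operatorname{div}X=nR$ give $R\equiv0$.

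We fix the constants
\[
c=\frac{4(n-1)}{n-2},\qquad p=\frac{n+2}{n-2},\qquad b=\frac{2}{n+2}.
\]
Let $g_0$ be a metric with scalar curvature $R_0$ and $L_Xg_0=2\sigma_0g_0$.
The metric $g=u^{4/(n-2)}g_0$ satisfies \eqref{soliton} if and only if
$R=\sigma_0+\frac{2}{n-2}Xu/u$, that is,
\begin{equation}\label{PDE}
-c\Delta_{g_0}u+R_0u=\sigma_0u^p+bX(u^p).
\end{equation}
By \eqref{nablaX}, the metric $|X|^{-2}g$ on $\{X\neq0\}$ is invariant under the
flow of $X$.

For $g=e^{2\varphi}g_0$, with derivatives taken in $g_0$, we have
\begin{equation}\label{ricci}
\Ric_g=\Ric_{g_0}-(n-2)(\nabla^2\varphi-d\varphi\otimes d\varphi)
-\bigl(\Delta\varphi+(n-2)|\nabla\varphi|^2\bigr)g_0.
\end{equation}
Suppose that $g_0$ is Ricci-flat. Evaluating \eqref{ricci} on $\nabla\varphi$
shows that $\operatorname{div}(|\nabla\varphi|^{n-2}\nabla\varphi)\leq0$
wherever $\Ric_g\geq0$. Thus
\begin{equation}\label{nsuper}
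\int|\nabla\varphi|^{n-2}\langle\nabla\varphi,\nabla\zeta\rangle\geq0
\end{equation}
for every Lipschitz $\zeta\geq0$ with compact support in $\{\Ric_g\geq0\}$.
We take this link between Ricci curvature and the $n$-Laplacian from Ma and
Qing \cite{MQ21}. The integral in \eqref{nsuper} and the $n$-energy
$\int|\nabla\zeta|^n$ are conformally invariant.

We use the following part of the structure theory of gradient solitons.

\begin{theorem}[\cite{Tas65}, {\cite[Theorem 1.2]{CSZ12}}, \cite{CMM12}]\label{CSZ}
Let $(M,g,\nabla F)$ be a complete steady gradient Yamabe soliton. If $F$ is
nonconstant and has a critical point, then this point is unique, and $g$ and $F$
are rotationally symmetric about it.
\end{theorem}

The first lemma is the ODE statement behind Maeta's theorem. The weight $\mu$
and the blow-up estimate below come from \cite[Sections 3 and 5]{Mae26}.
Combining them gives a short proof.

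\begin{lemma}\label{ODE}
If $\rho:\R\to(0,+\infty)$ solves
\begin{equation}\label{third}
(n-1)\Bigl(\rho'''+(n-1)\frac{\rho'\rho''}{\rho}\Bigr)
+\frac12\rho\rho''+\rho'^2=0,
\end{equation}
then $\rho$ is constant.
\end{lemma}

\begin{proof}
Multiplying by $2\rho$ and integrating, we find a constant $\bar R$ with
\begin{equation}\label{second}
2(n-1)\rho\rho''+(n-1)(n-2)\rho'^2+\rho^2\rho'=\bar R.
\end{equation}
Put $\mu=\rho^{n-1}\exp\int_0^r\frac{\rho}{2(n-1)}$. Then \eqref{third} says
that $(\mu\rho'')'=-\mu\rho'^2/(n-1)\leq0$.

Suppose that $\rho$ is not constant. Being positive, it is not concave, so
$\rho''(r_0)>0$ for some $r_0$. Then $\rho''>0$ on $(-\infty,r_0]$. Hence
$\rho'$ has a limit at $-\infty$, which lies in $[-\infty,0]$ because $\rho>0$.

If the limit is $0$, then $\rho'>0$ and $\rho$ is bounded on $(-\infty,r_0]$.
By \eqref{second}, $\bar R>0$ and $2(n-1)\rho\rho''\to\bar R$. So $\rho''$ is
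bounded below by a positive constant near $-\infty$, which contradicts
$\rho'>0$.

If the limit is negative, let a dot denote the derivative in $s=-r$. Then
$\rho\to+\infty$, and $\rho^2\dot\rho+\bar R\geq\frac12\rho^2\dot\rho$ for large
$s$. By \eqref{second},
\[
\frac{d}{ds}\bigl(\rho^{\frac{n-2}{2}}\dot\rho\bigr)
\geq\frac{1}{4(n-1)}\rho^{\frac n2}\dot\rho .
\]
Integration gives $\dot\rho\geq\delta\rho^2$ for some $\delta>0$ and all large
$s$. Thus $\rho$ blows up at a finite $s$, a contradiction.
\end{proof}

The second lemma says that a function of small $n$-energy is close to its mean
somewhere on every long arc. It is a form of the Loewner estimate of Heinonen
and Koskela \cite{HK98}, and the proof follows their method. We write $\chi_B$
for the mean of $\chi$ over $B$.

\begin{lemma}\label{arc}
Let $(M^n,g)$ be complete with $\Ric\geq-\kappa r^{-2}$, let $B=B(o,r)$, and let
$E\subset B$ be an arc of diameter at least $\delta r$. For every locally
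Lipschitz function $\chi$ there is $z\in E$ such that
\[
|\chi(z)-\chi_B|^n\leq C(n,\kappa,\delta)\,\frac{r^n}{\Vol B}
\int_{B(o,3r)}|\nabla\chi|^n.
\]
\end{lemma}

\begin{proof}
Put $\nu(A)=\frac{r^n}{\Vol B}\int_A|\nabla\chi|^n$ and
$\mathcal E=\nu(B(o,3r))$. Let $z\in B$ and $s\leq2r$. The Bishop--Gromov
inequality gives volume doubling and $\Vol B(z,s)\geq C^{-1}(s/r)^n\Vol B$.
Buser's Poincar\'e inequality \cite{Bus82} states that
\[
\int_{B(z,s)}|\chi-\chi_{B(z,s)}|\leq Cs\int_{B(z,s)}|\nabla\chi|.
\]
By H\"older's inequality, the mean oscillation of $\chi$ on $B(z,s)$ is
therefore at most $C\nu(B(z,s))^{1/n}$. Since $B\subset B(z,2r)$, telescoping
gives
\begin{equation}\label{tele}
|\chi(z)-\chi_B|\leq C\sum_{j\geq0}\nu\bigl(B(z,2^{1-j}r)\bigr)^{1/n}.
\end{equation}

Some $z\in E$ satisfies $\nu(B(z,s))\leq\frac{20s}{\delta r}\mathcal E$ for all
$s\leq2r$. Otherwise the Vitali covering lemma yields disjoint balls
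$B(z_i,s_i)$ that violate this inequality and whose fivefold enlargements cover
$E$. As $E$ is connected,
$\operatorname{diam}E\leq10\sum s_i\leq\delta r/2$, which is false. For such a
point $z$, \eqref{tele} gives the assertion.
\end{proof}

\section{Proof of Theorem \ref{main} under (A)}\label{secA}

Assume that $R\not\equiv0$. Let $Z$ be the set of points at which $\omega$
vanishes to infinite order. It is closed, and it is nonempty by (A). We shall
show that $Z=M$.

The first claim rests on partial analyticity. We prove it by Angenent's
parameter trick \cite{Ang90}; see \cite{KN15} for general results of this kind.

\begin{claim}\label{orbit}
An integral curve of $X$ that meets $Z$ is contained in $Z$.
\end{claim}

\begin{proof}
Near a point where $X\neq0$, take coordinates $(x,y)\in\R\times\R^{n-1}$ with
$X=\partial_x$. The coefficients of $g_0=|X|^{-2}g$ depend only on $y$, and
$u=|X|^{(n-2)/2}$ solves \eqref{PDE} with $\sigma_0=0$. It suffices to show that
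every partial derivative of $u$ is real analytic in $x$. Indeed, the same then
holds for the components of $\omega$, so that $Z$ is open and closed along each
integral curve.

Let $B$ be a coordinate ball so small that the linearization of \eqref{PDE} at
$u$ satisfies the maximum principle on $B$. By Schauder theory, for each
$j\geq0$ the linearization is an isomorphism from
\[
Y_j=\{w\in C^{j+2,1/2}(\bar B):w|_{\partial B}=0\}
\]
onto $C^{j,1/2}(\bar B)$. Take $\zeta\in C_c^\infty(B)$ equal to $1$ near the
center, and put $\Theta_\tau(x,y)=(x+\tau\zeta(x,y),y)$. For small $\tau$ this
is a diffeomorphism of $\bar B$. The function $u\circ\Theta_\tau$ solves
\eqref{PDE} with the metric $\Theta_\tau^*g_0$ and the field
$(1+\tau\zeta_x)^{-1}\partial_x$.

Because $g_0$ does not depend on $x$, the metric $\Theta_\tau^*g_0$ is a
polynomial in $\tau$. The equation thus has the form
$\mathcal F(\tau,u\circ\Theta_\tau-u)=0$, where $\mathcal F$ is real analytic
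from a neighborhood of $(0,0)$ in $\R\times Y_j$ to $C^{j,1/2}(\bar B)$. The
curve $\tau\mapsto u\circ\Theta_\tau-u$ is continuous in $Y_j$, so it is
analytic near $\tau=0$ by the implicit function theorem. Near the center,
$u\circ\Theta_\tau=u(x+\tau,y)$. Since $j$ and the center are arbitrary, the
claim follows.
\end{proof}

\begin{claim}\label{zero}
If $q\in Z$ and $X(q)=0$, then $\omega\equiv0$ near $q$.
\end{claim}

\begin{proof}
By \eqref{nablaX}, at $q$ we have
\[
\nabla X=R\,\mathrm{Id},\qquad \nabla_k\nabla_iX_j=(\nabla_kR)g_{ij}.
\]
The last expression is symmetric in $k$ and $i$ because $X(q)=0$. Hence
$\nabla R(q)=0$. If also $R(q)=0$, the $2$-jet of $X$ vanishes at $q$. A
conformal field is determined by its $2$-jet at a point, so $X\equiv0$ and
$R\equiv0$, contrary to our assumption. Therefore $R(q)\neq0$, and every orbit
near $q$ converges to $q$ in one time direction.

We now use a classical argument for conformal flows (cf.\ \cite{Oba71}). Let $T$
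be the Weyl tensor if $n\geq4$ and the Cotton tensor if $n=3$. Its norm for the
invariant metric $|X|^{-2}g$ is $|X|^2|T|_g$ or $|X|^3|T|_g$, respectively.
This norm is constant on orbits and tends to $0$ at $q$. So $T=0$ near $q$, and
there are coordinates in which $g=u^{4/(n-2)}|dz|^2$.

By Liouville's theorem $X$ is polynomial in $z$. Then \eqref{PDE} is an analytic
elliptic equation, and $u$ is real analytic \cite{Mor58}. Hence $\omega$ is
analytic near $q$, and it vanishes there because $q\in Z$.
\end{proof}

\begin{claim}\label{geod}
Let $\gamma:\R\to M$ be a unit speed geodesic with $\gamma(0)\in Z$ and
$X(\gamma(0))\in\R\gamma'(0)$. Then $\gamma(\R)\subset Z$, and
$X=\rho\gamma'$ along $\gamma$ for a function $\rho$ with $\rho'=R$.
\end{claim}

\begin{proof}
The set of $r$ with $\gamma(r)\in Z$ and $X(\gamma(r))\in\R\gamma'(r)$ is
closed. We show that it is open. Let $r$ belong to it.

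If $X(\gamma(r))\neq0$, the orbit of $\gamma(r)$ lies in $Z$ by Claim
\ref{orbit}. Along it $\nabla_XX=RX$, so it is a reparametrized geodesic and
agrees locally with $\gamma$. If $X(\gamma(r))=0$, then $Z$ contains a
neighborhood of $\gamma(r)$ by Claim \ref{zero}. There
$\nabla_{\gamma'}X=R\gamma'$, so $X$ remains tangent to $\gamma$.

Finally, $\rho'=R$ follows from \eqref{nablaX}.
\end{proof}

Choose $\gamma$ as in Claim \ref{geod}.

\medskip
\noindent Case 1. $\rho$ has no zero.

Orient $\gamma$ so that $\rho>0$. Let $O(\infty)$ denote tensor fields that
vanish to infinite order along $\gamma$. By \eqref{nablaX},
$d|X|^2=2RX^\flat+O(\infty)$. Applying $d$ gives $dR\wedge X^\flat=O(\infty)$,
so
\begin{equation}\label{gradR}
\nabla R=\frac{XR}{|X|^2}\,X+O(\infty).
\end{equation}
Taking the divergence, we obtain along $\gamma$
\[
\Delta R=\rho\Bigl(\frac{R'}{\rho}\Bigr)'+nR\frac{R'}{\rho}
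=R''+(n-1)\frac{\rho'}{\rho}R'.
\]
Thus \eqref{eqR} becomes \eqref{third}, and Lemma \ref{ODE} gives $R=\rho'=0$
on $\gamma$.

Suppose that $R$ and its derivatives up to order $j$ vanish along $\gamma$.
Since $X$ is tangent to $\gamma$, the same holds for $XR$, and then for
$\nabla R$ by \eqref{gradR}. By induction $R=O(\infty)$. Now \eqref{eqR} is a
linear elliptic equation for $R$ with smooth coefficients. By Aronszajn's
theorem \cite{Aro57}, a solution that vanishes to infinite order at a point
vanishes identically. This is a contradiction.

\medskip
\noindent Case 2. $\rho$ has a zero.

Then $X$ vanishes at some $q\in Z$, and Claim \ref{geod} applies to every
geodesic from $q$. By completeness, $Z=M$. On the universal cover we therefore
have $X=\nabla F$, where $F$ is nonconstant and every preimage of $q$ is a
critical point. By Theorem \ref{CSZ}, the covering is trivial, and $g$ and $F$
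are rotationally symmetric about $q$. \qed

\section{Proof of Theorem \ref{main} under (B)}\label{secB}

We first rescale $g$ along the backward flow of $X$ to obtain a complete
conformal metric $g_\infty$. If $X$ has no zero, $g_\infty$ is Ricci-flat, and a
Liouville argument gives a contradiction. If $X$ has a zero, $g_\infty$ is
Euclidean, and we show that the conformal factor is radial.

Assume that $R\not\equiv0$, so that $M$ is noncompact. Fix $o\in M$, and take
$o$ to be a zero of $X$ if there is one. Let $D\ni o$ be a compact set outside
which $\Ric\geq0$. Then $\Ric\geq-\kappa_0$ on $M$ for some $\kappa_0\geq0$.

If $R$ were negative somewhere, it would have a negative minimum in $D$, which
\eqref{eqR} forbids. By the strong maximum principle,
\[
R>0\quad\text{on }M.
\]

Let $D\subset B(o,r_0)$ and $d=d(o,\cdot)$. Riccati comparison along minimizing
geodesics gives $\Delta d\leq(n-1)/(d-r_0)$ for $d>r_0$. Hence
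$\Vol B(o,r)\leq Cr^n$ for large $r$. The compactly supported functions
$\chi_j=\min\{1,(2-\log d/\log j)_+\}$ therefore satisfy
\begin{equation}\label{cutoff}
\chi_j=1\ \text{on }B(o,j),\qquad
\int_M|\nabla\chi_j|^n\leq C(\log j)^{1-n}\to0.
\end{equation}

Let $\psi_t$ be the flow of $-X$. By \eqref{nablaX}, $|X|$ is nonincreasing
along this flow. So $\psi_t$ is defined on all of $M$ for $t\geq0$, and
\begin{equation}\label{pull}
\psi_t^*g=\exp\Bigl(-2\int_0^tR\circ\psi_s\,ds\Bigr)g\leq g.
\end{equation}

\begin{claim}
Each $\psi_t$ is a diffeomorphism of $M$. In particular, $X$ is complete.
\end{claim}

\begin{proof}
The map $\psi_t$ is a conformal diffeomorphism onto an open set. Suppose that
$z\notin\psi_t(M)$. Then the forward $X$-orbit of $z$ is not defined at time
$t$. The same is true of every later point of this orbit, so
$M\setminus\psi_t(M)$ contains a nondegenerate arc $E$.

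Fix an arc $E'\subset\psi_t(M)$. Extend $\chi_j\circ\psi_t^{-1}$ by zero. These
functions vanish on $E$ and equal $1$ on $E'$ for large $j$. Their $n$-energy
tends to $0$ by \eqref{cutoff}. This contradicts Lemma \ref{arc}, applied to $E$
and to $E'$ in a ball containing both.
\end{proof}

Put $\varepsilon_t=\exp(-2\int_0^tR(\psi_so)\,ds)\leq1$ and
$g_t=\varepsilon_t^{-1}\psi_t^*g$. The metrics $g_t$ are complete and satisfy
$\Ric_{g_t}\geq-\kappa_0g_t$.

\begin{claim}\label{limit}
Every sequence $t_i\to+\infty$ has a subsequence along which $g_i=g_{t_i}$
converges in $C^\infty_{\rm loc}$ to a complete metric $g_\infty$ conformal
to $g$.
\end{claim}

\begin{proof}
Write $\psi_t^*g=w_t^{4/(n-2)}g$, where $0<w_t\leq1$. This metric is again a
soliton with field $X$. So \eqref{PDE}, with $g_0=g$ and $\sigma_0=R$, gives
\[
c\Delta w_t+bp\,w_t^{p-1}Xw_t+R(w_t^{p-1}-1)w_t=0.
\]
We read this as a linear equation for $v_t=w_t/w_t(o)$, whose coefficients are
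locally bounded uniformly in $t$. The Harnack inequality bounds $v_t$ locally
from above and below. Since $w_t^{p-1}=\varepsilon_tv_t^{p-1}$, the $W^{2,q}$
and Schauder estimates then bound all derivatives of $v_t$ (see \cite{GT}).
As $g_t=v_t^{4/(n-2)}g$, a subsequence converges.

Suppose that $g_\infty$ is incomplete. Then some curve $\gamma:[0,\ell)\to M$,
starting at $o$ and of finite $g_\infty$-length $\ell$, leaves every compact
set. Put $r=\ell+3$ and fix a short arc $E'$ starting at $o$. For large $i$, the
$g_i$-diameter of $E'$ and the $g_i$-volume of $B_{g_i}(o,r)$ are bounded below
by positive constants.

Fix a large $j$, and choose $s$ such that $\chi_j=0$ on $\gamma([s,\ell))$. For
large $i$ we have $d_{g_i}(o,\gamma(s))<\ell+1$. Since $g_i$ is complete,
$\gamma([s,\ell))$ is unbounded for $g_i$. It therefore contains an arc
$E\subset B_{g_i}(o,r)$ of $g_i$-diameter at least $1$. Lemma \ref{arc}, applied
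in $(M,g_i)$ to $E$ and to $E'$, gives $1\leq C\int_M|\nabla\chi_j|^n$ with $C$
independent of $j$. This contradicts \eqref{cutoff}.
\end{proof}

\noindent Case 1. $X$ has no zero.

Every orbit leaves every compact set in both time directions. Indeed, $|X|$ is
monotone along orbits. It would thus be constant on the orbit of an accumulation
point, whereas $X|X|^2=2R|X|^2>0$.

In particular, the backward orbit of $o$ has infinite length, so $|X|$ does not
decay exponentially along it. By \eqref{nablaX}, we can choose $t_i\to+\infty$
with $R(\psi_{t_i}o)\to0$. Apply Claim \ref{limit} to this sequence. We may
assume that $\varepsilon_i=\varepsilon_{t_i}$ converges. The functions
$R_i=R\circ\psi_{t_i}$ satisfy
\[
L_Xg_i=2R_ig_i,\qquad
(n-1)\Delta_{g_i}R_i+\varepsilon_i\bigl(\tfrac12XR_i+R_i^2\bigr)=0.
\]
By the first equation they converge locally smoothly to a function
$\sigma\geq0$ with $\sigma(o)=0$. By the second equation and the strong maximum
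principle, $\sigma\equiv0$.

Hence $X$ is a Killing field of $g_\infty$. The scalar curvature
$\varepsilon_iR_i$ of $g_i$ tends to $0$. Moreover $\Ric_{g_\infty}\geq0$,
because every backward orbit eventually leaves $D$. So $g_\infty$ is Ricci-flat.

For the rest of Case 1 we work with the metric $g_\infty$ and put $B_r=B(o,r)$.
Write $g=e^{2\varphi}g_\infty$. Then $X\varphi=R>0$, and $e^{(n-2)\varphi/2}$ is
superharmonic because $R>0$. Fix a constant $\varphi_0<\min_D\varphi$ and put
$\tilde\varphi=\min\{\varphi,\varphi_0\}$.

\begin{claim}\label{liouville}
$\tilde\varphi\equiv\varphi_0$.
\end{claim}

\begin{proof}
Let $\Omega$ be an open set on which $\tilde\varphi$ is bounded below, and put
\[
h=\tilde\varphi-\inf_\Omega\tilde\varphi+1,\qquad
h_*=\varphi_0-\inf_\Omega\tilde\varphi+1.
\]
Thus $1\leq h\leq h_*$ on $\Omega$. Let $\eta\geq0$ be Lipschitz with compact
support in $\Omega$. The function $\zeta=\eta^n(h^{1-n}-h_*^{1-n})$ is
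nonnegative and vanishes on $\{\varphi\geq\varphi_0\}$, a neighborhood of $D$.
Then \eqref{nsuper} and H\"older's inequality give
\begin{equation}\label{cacc}
\int\eta^n|\nabla\log h|^n\leq\Bigl(\frac{n}{n-1}\Bigr)^n\int|\nabla\eta|^n.
\end{equation}

First take $\Omega=B_{6r}$. Below, $C$ depends only on $n$. By \eqref{cacc} and
volume doubling,
\[
r^n\int_{B_{3r}}|\nabla\log h|^n\leq C\Vol B_r.
\]
On a complete manifold with $\Ric\geq0$, every positive superharmonic function
$U$ satisfies $U_{B_r}\leq C\inf_{B_{6r}}U$. This holds because $U$ dominates
its heat extension at time $r^2$, and the heat kernel at that time is at least
$(C\Vol B_r)^{-1}$ on $B_{6r}\times B_r$ by Li and Yau \cite{LY86}. Apply this
to $U=e^{(n-2)h/2}$, whose infimum on $B_{6r}$ is $e^{(n-2)/2}$. We obtain
$(\log h)_{B_r}\leq C$.

On the forward orbit of $o$ we have $\varphi\geq\varphi(o)>\varphi_0$, so
$h=h_*$ there. This orbit is unbounded, so it contains an arc in $B_r$ of
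diameter at least $r/2$. Lemma \ref{arc}, applied to $\log h$, now gives
$\log h_*\leq C$. Since $r$ is arbitrary, $\tilde\varphi$ is bounded below
on $M$.

We may therefore take $\Omega=M$ and $\eta=\chi_j$ in \eqref{cacc}. By
\eqref{cutoff}, $h$ is constant. As $\tilde\varphi(o)=\varphi_0$, the claim
follows.
\end{proof}

Letting $\varphi_0$ increase to $\min_D\varphi$, we see that $\varphi$ attains
its minimum over $M$. This contradicts $X\varphi>0$. So Case 1 does not occur.

\medskip
\noindent Case 2. $X(o)=0$.

By \eqref{pull}, $\psi_t$ maps each ball centered at $o$ into itself. It
contracts that ball exponentially, since $R$ has a positive lower bound there.
Thus $\psi_t\to o$ locally uniformly, and $M$ is simply connected.

We have $\varepsilon_t=e^{-2R(o)t}$, so the curvature of $g_t$ tends to zero
locally uniformly. By Claim \ref{limit}, $(M,g_\infty)$ is the Euclidean space
$\R^n$, with $o$ as the origin. Also $L_Xg_\infty=2R(o)g_\infty$. Replacing
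$(g,X)$ by $(R(o)g,X/R(o))$, we may assume that $R(o)=1$.

On $\R^n\setminus\{0\}=\R\times\Sp^{n-1}$, with $s=\log|z|$, we can then write
\[
X=\partial_s+K,\qquad g=e^{2f}g_0=v^{4/(n-2)}g_0,\qquad
g_0=ds^2+g_{\Sp^{n-1}},
\]
where $K$ is a Killing field of $\Sp^{n-1}$. We have $Xf=R>0$. With
$R_0=(n-1)(n-2)$, equation \eqref{PDE} reads
\begin{equation}\label{cyl}
c(v_{ss}+\Delta_Sv)-R_0v+b(\partial_s+K)v^p=0.
\end{equation}
Here the subscript $S$ refers to $\Sp^{n-1}$. Since $g$ is smooth at $o$, the
function $v$ and all its derivatives are $O(e^{(n-2)s/2})$ as $s\to-\infty$.

A bar denotes the mean over $\Sp^{n-1}$. Put
\[
m(s)=\bar v(s),\qquad a(s)=bp\,m(s)^{p-1}.
\]

\begin{claim}\label{asym}
As $s\to+\infty$, we have $v/m\to1$ uniformly on $\Sp^{n-1}$, $a\to+\infty$,
and $a\leq4(n-1)s+C$.
\end{claim}

\begin{proof}
Let $I(s)=\int_{-\infty}^sm$. Averaging \eqref{cyl} and integrating gives
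\begin{equation}\label{flux}
cm'+b\,\overline{v^p}=R_0I.
\end{equation}
Since $m'=\overline{Xv}>0$, Jensen's inequality yields $bm^p\leq R_0I$. As
$I'=m$, this means that $(I^{1-1/p})'\leq\frac{p-1}{p}(R_0/b)^{1/p}$.
Hence, for $s\geq0$,
\[
a\leq bp\,(R_0I/b)^{1-1/p}\leq(p-1)R_0s+C=4(n-1)s+C.
\]
In particular, $\bar f\leq\frac{2}{n-2}\log m\leq\frac12\log s+C$ for large $s$.

For large $s$, condition (B) and \eqref{ricci} give
\[
0\leq\Ric(\partial_s,\partial_s)=-(n-1)f_{ss}-\Delta_Sf-(n-2)|\nabla_Sf|^2.
\]
Therefore $(n-1)\bar f''\leq-(n-2)\overline{|\nabla_Sf|^2}$. Also
$\bar f'=\overline{Xf}>0$. Together with the logarithmic bound on $\bar f$, this
shows that
\[
\bar f'\to0,\qquad\int_0^{+\infty}\overline{|\nabla_Sf|^2}\,ds<+\infty.
\]

Put $Q_\tau=[\tau-16,\tau+16]\times\Sp^{n-1}$ and $h=f-\bar f(\tau)$. Since
$|f_s|\leq Xf+|Kf|$, the last display and the Poincar\'e inequality give
\begin{equation}\label{L1}
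\int_{Q_\tau}\bigl(|h|+|\nabla f|\bigr)\to0\qquad(\tau\to+\infty).
\end{equation}
Because $R>0$, we have $c\Delta_{g_0}v\leq R_0v$. The weak Harnack inequality
\cite[Theorem 8.18]{GT} bounds the mean of $v$ over $Q_\tau$ by
$C\inf_{Q_\tau}v$. By Jensen's inequality and \eqref{L1}, $h\geq-C$ on $Q_\tau$,
uniformly for large $\tau$.

Next we estimate the $n$-energy of $\min\{h,1\}$. We have
$g=e^{2(f-s)}|dz|^2$, so \eqref{nsuper} holds for $\varphi=f-s$. By conformal
invariance we may compute it in $g_0$, where $\nabla s$ is a parallel unit
field. Hence $\int\langle V,\nabla\zeta\rangle\geq0$ for $\zeta\geq0$ supported
in $Q_\tau$, where
\[
V=|\nabla f-\nabla s|^{n-2}(\nabla f-\nabla s)+\nabla s.
\]
The standard inequalities for the map $Y\mapsto|Y|^{n-2}Y$ give
\[
\langle V,\nabla f\rangle\geq2^{2-n}|\nabla f|^n,\qquad
|V|\leq C\bigl(|\nabla f|+|\nabla f|^{n-1}\bigr).
\]
Let $\eta(s)$ be a cutoff supported in $Q_\tau$, with $0\leq\eta\leq1$,
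$|\eta'|\leq2$, and $\eta=1$ for $|s-\tau|\leq15$. Taking
$\zeta=\eta^n(1-h)_+$ and using $h\geq-C$, we get
\[
\int_{\{h<1\}}\eta^n|\nabla f|^n
\leq C\int_{\{h<1\}}\eta^{n-1}\bigl(|\nabla f|+|\nabla f|^{n-1}\bigr).
\]
We absorb the last term by $x^{n-1}\leq\delta x^n+C_\delta x$, with
$x=\eta|\nabla f|$. This gives
\[
\int_{\{h<1\}}\eta^n|\nabla f|^n\leq C\int_{Q_\tau}|\nabla f|\to0.
\]

Now let $z\in\{\tau\}\times\Sp^{n-1}$. The forward and backward orbit arcs of
$z$ of unit time have $g_0$-diameter at least $1$, and they lie in
$B_{g_0}(z,5)$. Apply Lemma \ref{arc} on the cylinder to $\min\{h,1\}$. By
\eqref{L1} and the energy bound, there are points $z_+$ and $z_-$ on these arcs
with $h(z_\pm)\to0$, uniformly in $z$. Since $Xf>0$, we have
$h(z_-)\leq h(z)\leq h(z_+)$. So $f-\bar f\to0$ uniformly, and $v/m\to1$.

Finally, suppose that the increasing function $m$ is bounded. Then
$\overline{v^p}$ is bounded while $I\to+\infty$. By \eqref{flux},
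$m'\to+\infty$, which is absurd. Hence $a\to+\infty$.
\end{proof}

The last step shows that a nonradial part of $v$ would grow faster than Claim
\ref{asym} allows.

\begin{claim}\label{radial}
$v$ depends only on $s$.
\end{claim}

\begin{proof}
Replace $v(s,\theta)$ by $v(s,e^{sK}\theta)$, where $e^{sK}$ is the flow of
$K$. This affects neither $m$ nor Claim \ref{asym}, and it turns \eqref{cyl}
into
\[
cv_{ss}-2cKv_s+b(v^p)_s=\mathcal Lv,\qquad
\mathcal L=R_0-c\Delta_S-cK^2.
\]
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sp^{n-1})$. The
operator $K$ is skew-adjoint and $\mathcal L$ is self-adjoint. Put
\[
\xi=\int_{-\infty}^s(v-m),\qquad W=b(v^p-m^p).
\]
Then $\xi$ has mean zero on each sphere, and $\xi'=v-m$. Integrating the
equation from $-\infty$ and subtracting its mean gives
\begin{equation}\label{xi}
c\xi''-2cK\xi'+W-\overline W=\mathcal L\xi.
\end{equation}
Define
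\[
N=\langle\mathcal L\xi,\xi\rangle,\qquad H=N-c\|\xi'\|^2,\qquad
J=\langle\xi',\xi\rangle.
\]
The first nonzero eigenvalue of $-\Delta_S$ is $n-1$, so
\begin{equation}\label{gap}
N\geq\Lambda\|\xi\|^2+c\|K\xi\|^2,\qquad
\Lambda=R_0+c(n-1)=\frac{(n-1)n^2}{n-2}.
\end{equation}

Pairing \eqref{xi} with $\xi'$ gives
\[
H'=2\langle W,\xi'\rangle\geq0,
\]
with equality only when $v(s,\cdot)$ is constant. Also $H\to0$ as $s\to-\infty$.
Suppose that the claim is false. Then, for large $s$,
\begin{equation}\label{pos}
N\geq H\geq H_0>0.
\end{equation}
In particular $c\|\xi'\|^2\leq N$, so $|J|\leq CN$ by \eqref{gap}.

By Claim \ref{asym}, $W=(1+o(1))\,a\,\xi'$ uniformly on $\Sp^{n-1}$. Hence
\begin{equation}\label{Hp}
H'=(2+o(1))\,a\|\xi'\|^2.
\end{equation}
Since $a\leq Cs$ and $\|\xi'\|^2\leq Cm^2\leq Cs^{(n-2)/2}$, we obtain
\begin{equation}\label{upper}
N=H+c\|\xi'\|^2\leq Cs^{\frac{n+2}{2}}.
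\end{equation}

For a lower bound, pair \eqref{xi} with $\xi$. Using \eqref{gap} and
$a\to+\infty$, we find
\begin{align*}
N&=cJ'-c\|\xi'\|^2+2c\langle\xi',K\xi\rangle+\langle W,\xi\rangle\\
&\leq cJ'+(1+o(1))\,a\|\xi'\|\sqrt{N/\Lambda}\\
&\leq cJ'+\frac N2+(1+o(1))\frac{a^2\|\xi'\|^2}{2\Lambda}.
\end{align*}
Because $n^2>(n+2)(n-2)$, we can choose $\alpha$ and $\alpha'$ with
\[
\frac{n+2}{4}<\alpha'<\alpha<\frac{\Lambda}{4(n-1)}=\frac{n^2}{4(n-2)}.
\]
By \eqref{Hp} and $a\leq4(n-1)s+C$, for large $s$ we then have
\[
N-2cJ'\leq(1+o(1))\frac{a}{2\Lambda}H'\leq\frac{s}{2\alpha}H'.
\]
Put $G=H+4c\alpha J/s$. Since $|J|\leq CN$, it follows that
\[
G'\geq\frac{2\alpha}{s}N-\frac{4c\alpha}{s^2}J\geq(2\alpha-o(1))\frac Ns,
\qquad G\leq(1+o(1))N.
\]
The first inequality and \eqref{pos} give $G\to+\infty$. The two together give
$G'\geq2\alpha'G/s$ for large $s$. So $G$, and hence $N$, is at least a positive
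multiple of $s^{2\alpha'}$. This contradicts \eqref{upper}.
\end{proof}

By Claim \ref{radial}, $g$ is a rotationally symmetric metric on $\R^n$. For
this metric, $\partial_s$ is a radial gradient field and $K$ is a Killing field.
This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{main2}}\label{secE}

The examples are traveling waves on a scalar-flat product. Their profile is the
classical viscous shock of a scalar conservation law.

Let $g_S$ be the round metric on $\Sp^{n-k}$ with scalar curvature $k(k-1)$. On
$\mathbb H^k\times\Sp^{n-k}$ put
\[
g_0=dt^2+e^{-2t}\sum_{i=1}^{k-1}dy_i^2+g_S,\qquad
X=\partial_t+\sum_{i=1}^{k-1}y_i\partial_{y_i}.
\]
The metric $g_0$ is complete and scalar-flat, and $L_Xg_0=0$. If $n=2k$, the
factors have sectional curvatures $-1$ and $1$, so $g_0$ is locally conformally
flat. For $u=u(t)$, equation \eqref{PDE} becomes
\[
c\bigl(u''-(k-1)u'\bigr)+b(u^p)'=0.
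\]
It is satisfied whenever, for some constant $\theta$,
\begin{equation}\label{shock}
cu'=P(u)-\theta,\qquad P(u)=c(k-1)u-bu^p.
\end{equation}

The function $P$ is strictly concave on $[0,+\infty)$, with $P(0)=0$,
$P'(0)>0$, and $P(+\infty)=-\infty$. For $0<\theta<\max P$, the equation
$P(u)=\theta$ has exactly two roots $0<u_-<u_+$, and $P>\theta$ between them.
So \eqref{shock} has a solution on $\R$ with $u'>0$ and $u(\pm\infty)=u_\pm$.
All derivatives of $u$ are bounded and tend to $0$ as $t\to\pm\infty$.

The metric $g=u^{4/(n-2)}g_0$ is therefore a steady Yamabe soliton, with
\[
R=\frac{2}{n-2}\frac{u'}{u}>0.
\]
It is uniformly equivalent to $g_0$, hence complete. Its curvature is bounded,
because $dt$ and $\nabla^2t$ are bounded for $g_0$.

The pointed limits of $g$ along sequences on which $R\to0$ are exactly the two
metrics $u_\pm^{4/(n-2)}g_0$. So $u_+/u_-$ is a homothety invariant of $g$. It
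is strictly decreasing in $\theta$, so distinct values of $\theta$ give
non-homothetic metrics.

Finally, $\R^k\times\Sp^{n-k}$ is simply connected and is homotopy equivalent to
neither $\R^n$ nor $\R\times\Sp^{n-1}$. Hence $g$ is not rotationally symmetric,
with or without a pole. By Theorem \ref{main}, no vector field satisfying
\eqref{soliton} for $g$ can satisfy (A). In particular, no such field is a
gradient. \qed

\end{document}
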